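\documentclass[aps,pre,preprint,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Exact kinks and their stability in a general car-following model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider single-lane traffic in which a car's acceleration is a general function of its headway, the rate of change of that headway, and its own speed. The kinks of this model, which represent the edges of jams, have been studied by formal expansion near an inflection point of the steady-state velocity function. We treat the discrete model itself, assuming that this function is a bounded sigmoid. Without any restriction on amplitude, we prove that each propagation rate admits at most one accelerating and one braking kink, and that every kink belongs to a continuous family. Whenever uniform flow at the inflection point is linearly unstable, some accelerating kink and some braking kink share their propagation rate and end states, and so form the two edges of an infinitely wide jam. Near a marginally stable inflection point, we prove that the kinks of the modified Korteweg-de Vries equation, and of its extension by a quadratic term, persist as exact solutions. Such a kink is nonlinearly asymptotically stable if the flow ahead of it is linearly stable, and unstable if that flow is linearly unstable. When the quadratic term is present, exactly one of the two families of kinks is stable.
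\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

A car-following model describes traffic on a single lane by giving each vehicle an equation of motion in terms of the vehicle ahead. The best known examples are the optimal velocity model (OVM) \cite{Bando} and the full velocity difference model (FVDM) \cite{Jiang},
\[
 \tau\,{dv_n\over dt}=V_s(h_n)-v_n+\lambda\,(v_{n+1}-v_n).
\]
Here $v_n$ is the speed of car $n$, $h_n$ is its headway to car $n+1$, and the OVM is the case $\lambda=0$. Both are instances of the general model \cite{Wilson,Kurtze12}
\begin{equation}
 {dh_n\over dt}=v_{n+1}-v_n,\qquad {dv_n\over dt}=A(h_n,v_{n+1}-v_n,v_n).
 \label{model}
\end{equation}
The edges of a jam appear in these models as {\it kinks}, monotone fronts which join two uniform flows and travel backward through the line of cars. The earlier results that bear on them are as follows.

(1) Uniform flow with spacing $\Delta$ has a speed $V_s(\Delta)$, and is linearly unstable when $V_s'(\Delta)$ exceeds a limit $\Omega_c(\Delta)$ \cite{Wilson,Kurtze12}. This limit is constant in the OVM and FVDM, but not in general.

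(2) Suppose the flow at an inflection point $\Delta_i$ of $V_s$ is nearly marginal. Komatsu and Sasa \cite{KS} reduced the OVM in this regime to a modified Korteweg-de Vries (mKdV) equation, and used a solvability condition to select one of its kinks. Kurtze \cite{Kurtze12} showed that (\ref{model}) leads instead to an mKdV equation augmented by a quadratic term proportional to $\Omega_c'$. (Such a term also occurs in a model with look-back \cite{HN}.) He found two families of kinks and their solvability condition, and left open whether the dynamics establishes any of them. These calculations are formal.

(3) For the ordinary mKdV case, Kurtze later argued \cite{Kurtze17}, again by formal expansion, that the solvability condition merely relates the spacings on the two sides of a kink, so that the whole family survives.

(4) Exact kinks of the OVM are known for step-like and piecewise linear $V_s$ \cite{SY,NIIB}. The closest rigorous work that we know of is by Ikeda and Miyaji \cite{IM}, who construct fronts, pulses, and periodic waves in the OVM when a smooth $V_s$ is sufficiently close to a step function. There are also theorems for continuum approximations of the OVM \cite{IKO} and for first-order models, which have no inertia \cite{Shen}.

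Our aim is to replace the formal theory of kinks in (\ref{model}) by an exact one. For a bounded sigmoidal $V_s$ we obtain three results. First, each propagation rate admits at most one kink of each sign, and no kink is isolated. Second, linear instability at $\Delta_i$ is enough to guarantee a matched pair of kinks, with a common rate and common end states. Neither result needs small amplitude, a steep or symmetric $V_s$, or linearity of $A$ in the velocities. Third, the kinks of Ref.~\cite{Kurtze12} persist in the discrete model, and their nonlinear stability is decided by the linear stability of the flow {\it ahead\/} of them.

Several of our tools are borrowed. Treating the slope of a front as a function of its height, and bracketing a parameter with trial fronts, come from the theory of reaction-diffusion equations \cite{HR,FM}. Combining a weighted with an unweighted norm follows Pego and Weinstein \cite{PW}. The change of variable in Section \ref{sec:linear} is a Darboux transformation, modeled on the Miura map which relates mKdV kinks to the zero solution of the Korteweg-de Vries equation (see \cite{MV}).

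In Section \ref{sec:waves} we set up the equation for traveling waves. In Section \ref{sec:unique} we show that it obeys a comparison principle, and deduce uniqueness (Theorem \ref{th:unique}). Section \ref{sec:exist} proves existence at arbitrary amplitude (Theorem \ref{th:exist}). In Section \ref{sec:infl} we construct the small kinks near an inflection point (Theorem \ref{th:small}), and in Sections \ref{sec:linear} and \ref{sec:nonlinear} we determine their stability (Theorem \ref{th:stab}). Section \ref{sec:disc} describes the consequences and what remains open.

\section{\label{sec:waves}Steady states and traveling waves}

We take $A(h,\dot h,v)$ to be smooth on $\mathbb R^3$, with partial derivatives satisfying
\begin{equation}
 A_h>0,\qquad A_{\dot h}\ge0,\qquad A_v<0.
 \label{signs}
\end{equation}
These are the sign conditions of Refs.~\cite{Wilson,Kurtze12}, with the first and last made strict. We assume that $A(\Delta,0,V_s(\Delta))=0$ defines $V_s$ for all $\Delta$, that $V_s$ is bounded, and that $V_s''$ is positive for $\Delta<\Delta_i$ and negative for $\Delta>\Delta_i$. As in the OVM, negative headways are not forbidden. The derivatives of $A$ in a steady state define $\tau(\Delta)$, $\lambda(\Delta)$, and $\Omega_c(\Delta)$:
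\begin{equation}
 A_v=-{1\over\tau},\qquad A_{\dot h}={\lambda\over\tau},\qquad A_h={V_s'\over\tau},\qquad \Omega_c={1+2\lambda\over2\tau}.
\end{equation}
We call a uniform flow linearly stable if $V_s'<\Omega_c$, and linearly unstable if $V_s'>\Omega_c$. Throughout, $C$ and $\kappa$ are positive constants which may change from line to line.

In a traveling wave, each car repeats the motion of its leader after a lag $T>0$. Thus $v_n=v(s)$ and $h_n=h(s)$ with $s=t+nT$, and the wave passes $1/T$ cars per unit time. The first equation of (\ref{model}) integrates to $h(s)=d+\int_0^Tv(s+r)\,dr$ with a constant $d$, and the second becomes
\begin{equation}
 v'(s)={\cal A}_d[v](s)\equiv A\Big(d+\int_0^Tv(s+r)\,dr,\;v(s+T)-v(s),\;v(s)\Big).
 \label{tw}
\end{equation}
Constant solutions are the uniform flows for which $F(\Delta)\equiv\Delta-TV_s(\Delta)$ equals $d$.

By a {\it kink\/} we mean a nonconstant monotone solution of (\ref{tw}) joining two uniform flows which both have $V_s'<1/T$. That is, it outruns long linear waves on both sides, as the kinks of Refs.~\cite{KS,Kurtze12} do. It is {\it accelerating\/} if $v$ increases and {\it braking\/} if $v$ decreases. We do not distinguish a kink from its translates.

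A kink requires $T>T_i\equiv1/V_s'(\Delta_i)$. For such $T$ the equation $V_s'=1/T$ has two roots $\Delta_a<\Delta_b$, at which $F$ has a local maximum $d_{\max}$ and a local minimum $d_{\min}$. The pair $(T,d)$ must lie in the open region
\[
 {\cal R}=\{T>T_i,\ d_{\min}(T)<d<d_{\max}(T)\}.
\]
There $F=d$ has three roots, $\Delta_1<\Delta_a<\Delta_2<\Delta_b<\Delta_3$, and a kink joins the outer two. We write $U_j=V_s(\Delta_j)$ for each subscript $j$. Replacing $A$ by $-A(-h,-\dot h,-v)$ preserves our assumptions, reverses the sign of $d$, and exchanges the two kinds of kink. It therefore suffices to study accelerating ones.

Let $\psi=v'$. By the mean value theorem, (\ref{tw}) can be written as
\begin{equation}
 \psi(s)=g(v(s))+\int_0^Tk(s,r)\,\psi(s+r)\,dr,\qquad g(v)\equiv A(d+Tv,0,v).
 \label{renewal}
\end{equation}
The kernel $k=(T-r)\bar A_h+\bar A_{\dot h}$ is positive for $r<T$; the bars denote averages along the segment from $(d+Tv,0,v)$ to the argument of $A$ in (\ref{tw}). The function $g$ is a smooth positive multiple of $d-F(d+Tv)$. It is positive below $U_1$ and changes sign at $U_1$, $U_2$, and $U_3$. Near a uniform flow $\Delta$, the kernel differs from $k_\Delta(r)=[(T-r)V_s'+\lambda]/\tau$ by at most a constant times the deviation from that flow on $[s,s+T]$. Linear stability enters through the identity
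\begin{equation}
 \int_0^Tk_\Delta(r)\,dr=T\,\Omega_c(\Delta)\qquad\text{when}\qquad TV_s'(\Delta)=1.
 \label{mass}
\end{equation}

With $-s$ as the time, (\ref{tw}) is a retarded delay equation. Its solutions can thus be continued toward decreasing $s$ as long as they stay bounded, and they depend continuously on their data and on $(T,d)$. We use two standard facts about such equations \cite{DGVW}. The solutions that emanate from a hyperbolic equilibrium form its unstable manifold, which is tangent to the unstable eigenspace. A nonhyperbolic equilibrium has a locally invariant center manifold, tangent to the generalized eigenspace of the imaginary characteristic roots. Both local manifolds have any prescribed finite smoothness, jointly with parameters. (The lag becomes an ordinary parameter on rescaling $s$.)

Perturbations $e^{\sigma s}$ of the constant $U_3$ obey
\[
 \tau\sigma+1+\lambda=V_s'\int_0^Te^{\sigma r}dr+\lambda e^{\sigma T}.
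\]
For $\Re\sigma\le0$ the right side has modulus at most $TV_s'+\lambda<1+\lambda$. By Rouch\'e's theorem there is exactly one root with $\Re\sigma\le0$, and it is simple, real, and negative. Hence exactly one solution approaches $U_3$ from below as $s\to\infty$. It has $\psi>0$ for large $s$, and it depends continuously on $(T,d)$. We follow it toward decreasing $s$ for as long as $\psi>0$ and $v>U_1$, and call this piece the {\it branch}. There are three possibilities.

(i) The branch {\it overshoots}: it reaches $U_1$ at finite $s$. By (\ref{renewal}), $\psi>0$ there.

(ii) It tends to $U_1$ as $s\to-\infty$, and is a kink.

(iii) It {\it falls short}: either it tends to $U_2$ as $s\to-\infty$, or $\psi$ vanishes at a finite $s_0$. In the latter case (\ref{renewal}) gives $g<0$, so $U_1<v(s_0)<U_2$.

Differentiating (\ref{tw}) gives, on the branch,
\begin{eqnarray}
 \psi'(s)&=&A_h\int_0^T\psi(s+r)\,dr+A_{\dot h}\,\psi(s+T)-(A_{\dot h}-A_v)\,\psi(s)\nonumber\\
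 &\ge&\kappa\int_0^T\psi(s+r)\,dr-C\psi(s).
 \label{dpsi}
\end{eqnarray}
In particular $\psi$ changes sign at the point $s_0$ in (iii), so every accelerating kink is of type (ii). Dropping the last integral gives
\begin{equation}
 \psi(s+r)\ge e^{-Cr}\psi(s)\quad(r\ge0),\qquad v(s+r)-v(s)\ge\kappa r\,\psi(s)\quad(0\le r\le T).
 \label{lower}
\end{equation}
If $s-T/2$ also lies on the branch, we may integrate (\ref{dpsi}) over $[s-T/2,s]$ to get $\psi(s)\ge\kappa\int_s^{s+T/2}\psi$. By (\ref{lower}) this is at least a constant times $\psi(s+T/4)$. Iterating four times and using (\ref{lower}) again, we find
\begin{equation}
 \psi(s+r)\le C\psi(s)\quad(0\le r\le T),\qquad|\psi'(s)|\le C\psi(s).
 \label{upper}
\end{equation}
The constants are locally uniform in $(T,d)$, up to the boundary of $\cal R$.

\section{\label{sec:unique}Uniqueness and families of kinks}

Call a $C^1$ function $u$ on an interval $(s_0,\infty)$, $s_0\ge-\infty$, a {\it ramp\/} if $u'>0$, $u(\infty)$ is finite, and $u'(\infty)=0$. The sign conditions (\ref{signs}) give the following comparison principle.

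{\it Let $u$ and $\tilde u$ be ramps with $u'\le{\cal A}_d[u]$ and $\tilde u'\ge{\cal A}_{\tilde d}[\tilde u]$, where $d<\tilde d$ and $u(\infty)<\tilde u(\infty)$. Then at every speed attained by both, $\tilde u$ has the larger slope.}

Indeed, if there are common speeds, the claim holds just below $u(\infty)$, where the slope of $u$ tends to zero. If it fails somewhere, take the largest speed at which the slopes agree, and translate both ramps so that they attain it at $s=0$. Since $\tilde u$ is steeper at all higher speeds, it reaches each of them sooner, so $\tilde u\ge u$ for $s\ge0$. Then (\ref{signs}) gives
\[
 u'(0)\le{\cal A}_d[u](0)<{\cal A}_{\tilde d}[\tilde u](0)\le\tilde u'(0),
\]
which is a contradiction.

This yields a test for overshooting. {\it If a ramp $u$ satisfies $u'\le{\cal A}_{d'}[u]$ for some $d'<d$, and attains every speed in $[U_1,U_2]$, then the branch for $(T,d)$ overshoots.} For letting $s\to\infty$ gives $g(u(\infty))>0$, so $u(\infty)<U_3$. The branch is therefore steeper than $u$, and its slope cannot tend to zero at a speed in $[U_1,U_2]$, as it would in cases (ii) and (iii).

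Now $U_1$ increases with $d$, and $U_2<U_b<U_3$ for every $d$. A branch of type (i) or (ii) therefore serves as a test ramp for every larger $d$, and all those branches overshoot.

Next we show that (i) and (iii) each hold on an open subset of $\cal R$. For (i), and for (iii) with finite $s_0$, this follows from continuous dependence, because the crossing is transversal. The remaining case is a branch which tends to $U_2$. Suppose its parameters were the limit of parameters whose branches $v_j$ are of type (i) or (ii). Let $s_j$ be the point where $v_j$ crosses its own middle speed $U_2^j$. Continuous dependence gives $s_j\to-\infty$, and then monotonicity gives $v_j(s_j+T)\to U_2$. By (\ref{lower}), $\psi_j(s_j)\to0$, and the $j$th branch extends below $s_j$ for a distance which tends to infinity. By (\ref{upper}), a subsequence of
\[
 z_j(s)=[v_j(s_j+s)-U_2^j]/\psi_j(s_j)
\]
converges locally in $C^1$ to a function $z$ on the whole line, with $z(0)=0$ and $z'>0$. Equation (\ref{renewal}) becomes
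\begin{equation}
 z'(s)=g'(U_2)\,z(s)+\int_0^Tk_{\Delta_2}(r)\,z'(s+r)\,dr,\qquad g'(U_2)>0.
\end{equation}
If $\int k_{\Delta_2}\ge1$, taking the infimum over $s\ge1$ gives $\inf z'\ge g'(U_2)z(1)+\inf z'$, which is impossible. If $\int k_{\Delta_2}<1$, let $N(s)$ be the maximum of $z'$ on $[s,s+T]$. For $s\le-1$ we have $z'(s)\le N(s)-\kappa$, and hence $N(s-T)\le N(s)-\kappa$. Then $N$ eventually becomes negative, which is also impossible. This proves openness.

For each $T>T_i$ there is thus a threshold $d^+(T)\in[d_{\min},d_{\max}]$ such that the branch falls short for $d<d^+$ and overshoots for $d>d^+$. If $d^+$ lies strictly inside this interval, openness excludes (i) and (iii) at $d=d^+$, so the branch is a kink. Openness of (i) makes $d^+$ upper semicontinuous, and openness of (iii) makes it lower semicontinuous. By reflection there is also a continuous threshold $d^-(T)$ for braking branches, which overshoot for $d<d^-$.

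The threshold can be bracketed. Let $u$ be a bounded ramp on the whole line with $u'(-\infty)=0$, such that
\begin{equation}
 u(-\infty)<U_a,\qquad u(\infty)>U_b,\qquad{\cal A}_{d'}[u]\le u'\le{\cal A}_{d''}[u],
 \label{trial}
\end{equation}
where $d_{\min}<d'\le d''<d_{\max}$. For $d>d'$ we have $g(u(-\infty))>0$, so $u(-\infty)<U_1$, and the branch overshoots by the test above. For $d<d''$ we have $g(u(\pm\infty))<0$, so $u(-\infty)>U_1$ and $u(\infty)>U_3$. Then $u$ is steeper than the branch. Since $u'(-\infty)=0$, the branch cannot pass below $u(-\infty)$, and it falls short. We have proved the following.

\begin{theorem}\label{th:unique}
For each lag $T$ there is at most one accelerating kink and at most one braking kink. For each kind, the set of lags for which a kink exists is open, and the end states depend continuously on the lag. An accelerating kink with lag $T$ exists if and only if some ramp satisfies (\ref{trial}), and it then has $d'\le d\le d''$.
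\end{theorem}

The ``only if'' holds because the kink itself satisfies (\ref{trial}).

\section{\label{sec:exist}Kinks and jams of arbitrary amplitude}

To obtain kinks we must keep the thresholds away from $d_{\min}$ and $d_{\max}$. We will show that
\begin{subequations}\label{ends}
\begin{eqnarray}
 T\,\Omega_c(\Delta_a)\ge1&\quad\Longrightarrow\quad&d^+(T)<d_{\max},\label{enda}\\
 T\,\Omega_c(\Delta_b)\le1&\quad\Longrightarrow\quad&d^+(T)>d_{\min}.\label{endb}
\end{eqnarray}
\end{subequations}

For (\ref{enda}), set $d=d_{\max}$. The branch from $U_3$ is still defined, and $g>0$ on $(U_a,U_3)$, so $\psi$ cannot vanish there. Suppose the branch tends to $U_a$ as $s\to-\infty$, and let $u=v-U_a$. Integrating (\ref{upper}) gives $u(s+T)\le Cu(s)$. Integrating (\ref{renewal}) from $-\infty$ then gives
\[
 u(s)=\int_{-\infty}^sg\,ds+\int_0^Tk_{\Delta_a}(r)\,u(s+r)\,dr+O(u^2).
\]
By (\ref{mass}) and (\ref{lower}), the second integral is at least $u+\kappa\psi$. Therefore
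\[
 \int_{-\infty}^sg\,ds+\kappa\psi\le Cu^2.
\]
Both terms on the left are positive, so $\psi\le Cu^2$. Since $V_s''(\Delta_a)>0$, we also have $g\ge\kappa u^2$. Thus $\int g\,ds=\int(g/\psi)\,du\ge\kappa u$, which contradicts the displayed inequality for small $u$. The branch must instead cross $U_a$ with positive slope. For slightly smaller $d$ the speed $U_1$ is close to $U_a$, so the branch overshoots. This proves (\ref{enda}).

For (\ref{endb}), suppose every $d>d_{\min}$ overshoots. Let $d$ decrease to $d_{\min}$, so that $\eta=U_3-U_2$ tends to zero. Put $u=U_3-v$, and consider $u\le u_0$ for a small fixed $u_0$. Integrating (\ref{renewal}) from $s$ to $\infty$ gives
\[
 I(u)\equiv\int_s^\infty g\,ds=u(s)-\int_0^Tk_{\Delta_b}(r)\,u(s+r)\,dr+O\big(u(u+\eta)\big).
\]
Using (\ref{mass}) and (\ref{lower}) for a lower bound, and $g\le\psi$ for an upper one, we get
\begin{equation}
 \kappa\psi-Cu(u+\eta)\le I(u)\le u,
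 \label{Ibound}
\end{equation}
with constants independent of $\eta$ and $u_0$. Since $g$ changes from positive to negative at $u=\eta$, we have $I\le I(\eta)\le\eta$. For $\sqrt\eta\le u\le u_0$, (\ref{Ibound}) now gives $\psi\le Cu^2$, while $V_s''(\Delta_b)<0$ gives $g\le-\kappa u(u-\eta)$. So $dI/du=g/\psi\le-\kappa$ in this range, and
\[
 -Cu_0(u_0+\eta)\le I(u_0)\le\eta-\kappa(u_0-\sqrt\eta).
\]
As $\eta\to0$ this becomes $\kappa u_0\le Cu_0^2$, which is false for small $u_0$. This proves (\ref{endb}).

By reflection, $T\Omega_c(\Delta_a)\le1$ implies $d^-<d_{\max}$, and $T\Omega_c(\Delta_b)\ge1$ implies $d^->d_{\min}$. Together with (\ref{ends}), these cover all values of $\Omega_c$. Hence {\it the two thresholds can never coincide at $d_{\min}$ or at $d_{\max}$.} Wherever they do coincide, both kinks exist and have the same end states. We now show that their order reverses as $T$ increases, provided the flow at $\Delta_i$ is linearly unstable.

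For large $T$, take $d=\Delta_i-TU_i$, so that $U_2=U_i$. Choose $h_*$ and $u_*$ with $U_i<u_*<V_s(h_*)$, and let $a_*=A(h_*,0,u_*)>0$. On $s>0$ consider the ramp
\[
 u(s)=u_*-Be^{-a_*s/B},\qquad B>u_*-\inf V_s.
\]
We have $d-1+\int_0^Tu(s+r)\,dr\ge\Delta_i-1+T(u_*-U_i)-B^2/a_*$, which exceeds $h_*$ for large $T$. Then ${\cal A}_{d-1}[u]\ge a_*\ge u'$, so the branch overshoots. The same holds for the braking branch, and so
\begin{equation}
 d^+(T)<d^-(T)\qquad\text{for large }T.
\end{equation}

Now let $T$ decrease to $T_i$. By continuity we may choose $d$ so that $U_3-U_2$ and $U_2-U_1$ have a common value $\eta$, which tends to zero. On $[U_1,U_3]$ the derivative $g'$ tends uniformly to zero, so $g=o(\eta)$. If the flow at $\Delta_i$ is linearly unstable, (\ref{mass}) gives $\int k\,dr\le\vartheta$ for a fixed $\vartheta<1$. Equation (\ref{renewal}) then gives $\sup\psi=o(\eta)$ on the branch. Below $U_2$ we have $g\le0$, so $\psi(s)\le\vartheta\max_{[s,s+T]}\psi$, and $\psi$ decays geometrically as $s$ decreases. The branch can thus descend below $U_2$ by at most $T\sup\psi/(1-\vartheta)=o(\eta)$, and it falls short. So does the braking branch, and therefore
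\begin{equation}
 d^+(T)>d^-(T)\qquad\text{for }T\text{ near }T_i.
\end{equation}
The thresholds are continuous, so they must meet. This gives our main existence result.

\begin{theorem}\label{th:exist}
(a) Let $T>T_i$. An accelerating kink with lag $T$ exists if $\Omega_c(\Delta_b)\le1/T\le\Omega_c(\Delta_a)$, and a braking one exists if $\Omega_c(\Delta_a)\le1/T\le\Omega_c(\Delta_b)$.

(b) If $V_s'(\Delta_i)>\Omega_c(\Delta_i)$, there are a lag $T$ and spacings $\Delta_1<\Delta_i<\Delta_3$ for which (\ref{model}) has both a braking kink from $\Delta_3$ to $\Delta_1$ and an accelerating kink from $\Delta_1$ to $\Delta_3$, each with lag $T$.
\end{theorem}

The pair in (b) describes an infinitely wide jam. Cars enter and leave it at the same rate, and recover the spacing they had before entering.

\section{\label{sec:infl}Near an inflection point}

Let the model now depend smoothly on parameters $\mu$. Suppose that at $\mu=0$ we have $V_s'(\Delta_i)=\Omega_c(\Delta_i)$ and $V_s'''(\Delta_i)<0$, and for general $\mu$ write
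\[
 \delta=V_s'(\Delta_i)-\Omega_c(\Delta_i).
\]
Following Ref.~\cite{Kurtze12}, define $M$ and $p$ by
\begin{equation}
 V_s'''M^2-3(1+2\lambda)\Omega_c'M+2(1+3\lambda)V_s'=0,\qquad p=-{3M(1+2\lambda)\Omega_c'\over(1+3\lambda)V_s'},
 \label{Mp}
\end{equation}
with all coefficients evaluated at $\Delta_i$ and $\mu=0$. There is one root $M$ of each sign, and we fix either. Since $V_s'''M^2=-(2+p)(1+3\lambda)V_s'$, we have $p>-2$. We label the lag by a small amplitude $\epsilon>0$,
\begin{equation}
 1/T=V_s'(\Delta_i)+\epsilon^2V_s'''(\Delta_i)M^2/6.
 \label{lag}
\end{equation}
Below, $o(1)$ means a quantity that tends to zero as $\epsilon$, $\mu$, and $\delta/\epsilon$ do. This includes the regime $\delta=O(\epsilon^2)$ of Refs.~\cite{KS,Kurtze12}. From here on we choose the unit of time so that $T=1$, and we write $\ell=(1+3\lambda)/6$ for the value at $\Delta_i$ and $\mu=0$.

At $\epsilon=\mu=0$ and $d=F(\Delta_i)$, the characteristic equation of (\ref{renewal}) is
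\[
 \sigma\Big[1-\int_0^1k_{\Delta_i}(r)e^{\sigma r}dr\Big]=0.
\]
The kernel is positive and has unit integral, so the only imaginary root is a double zero. There is thus a two-dimensional center manifold with coordinates $(v,\psi)$, on which $\psi'=\Psi(v,\psi)$. The vector $(\psi,\psi')$ solves the variational equation of this planar system. Hence
\[
 \psi(s+r)=J_1(r)\,\psi(s)+J_2(r)\,\psi'(s),
\]
where the entries $J_1$ and $J_2$ of the fundamental matrix are smooth in $(v,\psi)$ and the parameters. At the base point they equal $1$ and $r$. Substituting in (\ref{renewal}) gives the exact relation
\begin{equation}
 \chi_2\Psi=(1-\chi_1)\,\psi-g(v),\qquad\chi_j=\int_0^1kJ_j\,dr.
 \label{planar}
\end{equation}

We now scale by setting
\[
 \Delta\equiv d+v=\Delta_i+\epsilon MG(y),\qquad y=\epsilon s,\qquad d=F(\Delta_i)+\epsilon^3\ell M\hat d,
\]
with $G$, $G_y$, and $\hat d$ bounded. Taylor expansion, together with (\ref{Mp}) and (\ref{lag}), gives $\tau\chi_2=\ell+o(1)$, $V_s'(\Delta)=1+O(\epsilon^2)$, and
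\begin{subequations}
\begin{eqnarray}
 \tau g&=&\epsilon^3\ell M\,[\hat d+(2+p)(G-G^3)+o(1)],\\
 \tau\,[1-\Omega_c(\Delta)]&=&\epsilon\ell\,[pG+o(1)].\label{Omega}
\end{eqnarray}
\end{subequations}
Differentiating (\ref{planar}) shows that $\Psi_v=O(|\psi|+|g|+|g'|)=O(\epsilon^2)$. It follows that $J_1=1+O(\epsilon^2)$, and so $\chi_1=\Omega_c(\Delta)+O(\epsilon^2)$. Equation (\ref{planar}) becomes
\begin{equation}
 G_{yy}=pGG_y-(2+p)(G-G^3)-\hat d+o(1).
 \label{scaled}
\end{equation}
The remainder has uniformly bounded derivatives in $(G,G_y,\hat d)$ up to any prescribed order. By interpolation, these derivatives are also $o(1)$.

Without the remainder, (\ref{scaled}) is the traveling-wave equation of the augmented mKdV equation of Ref.~\cite{Kurtze12}. For $\hat d=0$ its solution $G=\tanh y$ joins the hyperbolic saddles $G=\pm1$. The derivative with respect to $\hat d$ of the gap between the two separatrices is proportional to the Melnikov integral $\int\text{sech}^{2+p}y\,dy$, which is finite and nonzero. By the implicit function theorem, the connection persists for some $\hat d=o(1)$. Separatrices depend smoothly on the vector field, so the connection is a graph
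\begin{equation}
 G_y=\Phi(G)=1-G^2+o(1)
 \label{Phi}
\end{equation}
over the closed interval between the saddles, and the error is small together with its derivatives. We fix the translation by $G(0)=0$.

\begin{theorem}\label{th:small}
For each root $M$ of (\ref{Mp}), and all sufficiently small $\epsilon$, $|\mu|$, and $|\delta|/\epsilon$, the model has a kink with the lag (\ref{lag}) and with
\[
 h_n(t)=\Delta_i+\epsilon M\,\{\tanh[\epsilon(n+t/T)]+o(1)\},
\]
uniformly in $n$ and $t$.
\end{theorem}

By Theorem \ref{th:unique}, these two are the only kinks with that lag. Let $\Delta_+=h(\infty)$ be the spacing ahead of the kink. From (\ref{Omega}),
\begin{equation}
 \tau\,[V_s'(\Delta_+)-\Omega_c(\Delta_+)]=\epsilon\ell\,[p+o(1)].
 \label{ahead}
\end{equation}

\section{\label{sec:linear}Linear stability of kinks}

Let $K(t)$ denote a kink of Theorem \ref{th:small}, with components $K_n=(h(s),v(s))$, where $s=t+n+\theta$ and $\theta$ is a phase. We measure a perturbation $Y_n=(\xi_n,\zeta_n)$ of the headways and speeds in two norms,
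\begin{equation}
 \|Y\|^2=\sum_n|Y_n|^2,\qquad\|Y\|_w^2=\sum_nw(s)|Y_n|^2,\qquad w=e^{-2y}\,\text{sech}^py.
 \label{norms}
\end{equation}
The weight decays ahead of the kink, among the cars that have already passed through it. In this section we assume $-2<p\le0$, so that the weight grows behind the kink. All $O$ and $o$ estimates of coefficients are uniform in $y$, and remain valid after any fixed number of $y$-derivatives. This follows from (\ref{Phi}), which in particular gives $\psi'/\psi=\epsilon\Phi'(G)=\epsilon[-2G+o(1)]$.

Define $\beta_2=1/A_h$, $\beta_1=(A_{\dot h}-A_v)/A_h$, and $\gamma=A_{\dot h}/A_h$ along the kink. The linearization of (\ref{model}) is
\begin{equation}
 \xi_n=\beta_2\zeta_n'+\beta_1\zeta_n-\gamma\zeta_{n+1},\qquad\xi_n'=\zeta_{n+1}-\zeta_n,
 \label{lin}
\end{equation}
where a prime or $\partial$ denotes $d/dt=d/ds$. Eliminating $\xi_n$ gives $L\zeta_n=R\zeta_{n+1}$, with
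\[
 L\zeta=(\beta_2\zeta'+\beta_1\zeta)'+\zeta,\qquad R\zeta=(\gamma\zeta)'+\zeta.
\]
If $S$ denotes the shift $s\to s+1$, then $RS-L=\partial{\cal H}$, where
\[
 {\cal H}\zeta=\int_0^1\zeta(s+r)\,dr+\gamma\,\zeta(s+1)-\beta_1\zeta-\beta_2\zeta'.
\]
The equality in (\ref{dpsi}) says that ${\cal H}\psi=0$. This is the translation mode, and we remove it by applying $D=\partial-\psi'/\psi$.

Let $\phi=L\psi=RS\psi$, so that $\phi=[1+O(\epsilon)]\psi$, and let $\hat D=\partial-\phi'/\phi$. Both $\hat DL$ and $\hat DRS$ annihilate $\psi$. They therefore factor as $\hat DL=\tilde LD$ and $\hat DRS=\tilde RSD$, where $\tilde L$ is of second order and $\tilde R=\gamma\partial+1+O(\epsilon)$. So $m_n=D\zeta_n$ obeys the closed equation $\tilde Lm_n=\tilde Rm_{n+1}$. Dividing by the coefficient of $m_{n+1}$, we write it as
\begin{equation}
 l_2m_n''+l_1m_n'+l_0m_n=\tilde\gamma\,m_{n+1}'+m_{n+1}.
 \label{meq}
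\end{equation}

To find the coefficients, we note that
\[
 \zeta(s+r)=\psi(s+r)\Big[{\zeta(s)\over\psi(s)}+\int_s^{s+r}{D\zeta\over\psi}\,ds\Big].
\]
Inserting this in $\cal H$ gives ${\cal H}={\cal Q}D$, where
\[
 {\cal Q}m=\int_0^1{v(s+1)-v(s+r)+\gamma\psi(s+1)\over\psi(s+r)}\,m(s+r)\,dr-\beta_2m.
\]
Every smooth function is of the form $D\zeta$, so $\tilde RS-\tilde L=\hat D\partial{\cal Q}$ exactly. We expand the shifted arguments on both sides and compare the coefficients of $\partial^j$ for $j\le3$. (Equivalently, we apply both sides to cubic polynomials.) The kernel of $\cal Q$ is
\[
 1-r+\gamma+{\psi'\over\psi}\Big[{(1-r)^2\over2}+\gamma(1-r)\Big]+O(\epsilon^2).
\]
Also $\frac12+\gamma-\beta_2=[\Omega_c(\Delta)-1]/A_h+O(\epsilon^2)$, which by (\ref{Omega}) is $-\epsilon\ell[pG+o(1)]$. Hence ${\cal Q}=\epsilon\ell[\partial_y-(2+p)G+o(1)]$, coefficient by coefficient, and
\begin{eqnarray}
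 \hat D\partial{\cal Q}&=&\epsilon^3\ell\,\{(\partial_y+2G)\,\partial_y\,[\partial_y-(2+p)G]+o(1)\}\nonumber\\
 &=&\epsilon^3\ell\,[\partial_y^3-pG\,\partial_y^2-2(2+p)\,\partial_y+o(1)].
\end{eqnarray}
Comparison with (\ref{meq}) yields
\begin{equation}
\begin{aligned}
 c_0&\equiv1-l_0=o(\epsilon^3),&\qquad c_1&\equiv1+\tilde\gamma-l_1=-2\epsilon^2\ell\,[2+p+o(1)],\\
 c_2&\equiv\tfrac12+\tilde\gamma-l_2=-\epsilon\ell\,[pG+o(1)],&c_3&\equiv\tfrac16+\tfrac12\tilde\gamma=\ell+o(1).
\end{aligned}
\label{moments}
\end{equation}

We now square both sides of (\ref{meq}), multiply by $w$, sum over $n$, and collect total time derivatives. Writing $f^-(s)=f(s-1)$, we obtain the exact identity
\begin{equation}
 {dE_0\over dt}=-\sum_n\big[wl_2^2\,(m_n'')^2+P\,(m_n')^2+Z\,m_n^2\big],
\end{equation}
in which
\begin{eqnarray*}
 E_0&=&\sum_n\big\{wl_1l_2(m_n')^2+2wl_0l_2\,m_nm_n'+[wl_0l_1-(wl_0l_2)'-(w\tilde\gamma)^-]\,m_n^2\big\},\\
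 P&=&wl_1^2-2wl_0l_2-(wl_1l_2)'-(w\tilde\gamma^2)^-,\\
 Z&=&wl_0^2-(wl_0l_1)'+(wl_0l_2)''-[w-(w\tilde\gamma)']^-.
\end{eqnarray*}
Let $\alpha=1+pG/2$, so that $w_y=-[2\alpha+o(1)]w$. Expanding the shifts and using (\ref{moments}) gives
\begin{eqnarray*}
 P&=&2c_2w-3(c_3w)'+O(\epsilon^2w)=\epsilon\ell w\,[6+pG+o(1)],\\
 Z&=&-2c_0w+(c_1w)'-(c_2w)''+(c_3w)'''+O(\epsilon^4w)\\
 &=&2\epsilon^3\ell w\,[p(1-G^2)+2p\alpha(1-G)+o(1)].
\end{eqnarray*}
Although $Z$ need not be positive, we can complete a square. For $E=E_0+\sum_n\epsilon\alpha Pm_n^2$ we have
\begin{equation}
 {dE\over dt}=-\sum_n\big[wl_2^2\,(m_n'')^2+P\,(m_n'-\epsilon\alpha m_n)^2+\tilde Z\,m_n^2\big],
\end{equation}
where
\begin{eqnarray}
 \tilde Z&=&Z-(\epsilon\alpha P)'-\epsilon^2\alpha^2P\nonumber\\
 &=&2\epsilon^3\ell w\,\big\{\alpha\,[3+p+(p+p^2/4)G^2]+o(1)\big\}.
\end{eqnarray}
For $|G|\le1$ we have $\alpha\ge1+p/2>0$, and the square bracket is at least $(2+p)(6+p)/4>0$. Thus $P\ge\kappa\epsilon w$ and $\tilde Z\ge\kappa\epsilon^3w$. To leading order, the summand of $E$ is $w$ times
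\[
 (1+\lambda)(\tfrac12+\lambda)(m_n')^2+(1+2\lambda)\,m_nm_n'+m_n^2,
\]
a positive definite form with determinant $(1+2\lambda)/4$. So $E$ is equivalent to $\sum w[m_n^2+(m_n')^2]$, and $dE/dt\le-\kappa\epsilon^3E$.

It remains to recover $Y$ from $m$. From now on the kink is fixed, and constants may depend on it. By (\ref{lin}), $E\le C\|Y\|_w^2$. Conversely, put $q_n=\zeta_n/\psi(s)$. Then $L\zeta_n-\phi q_n$ is a combination of $m_n$ and $m_n'$ with bounded coefficients, and $R\zeta_{n+1}-\phi q_{n+1}=\gamma m_{n+1}$. It follows that
\[
 \sum_nw\psi^2(q_{n+1}-q_n)^2\le CE.
\]
The weight $w\psi^2$ decays exponentially at both ends, at rates in $y$ close to $6+p$ ahead and $2+p$ behind. Let $n_0$ be the car with $0\le s<1$, and write $q_n-q_{n_0}$ as a sum of differences. Young's inequality for convolution with a geometric sequence gives $\sum w\psi^2(q_n-q_{n_0})^2\le CE$. This bounds the speed component of $Y-q_{n_0}K'$. Since subtracting a multiple of $K'$ does not change $m$, the relation $\zeta_n'=m_n+(\psi'/\psi)\zeta_n$ and (\ref{lin}) then bound the headway component. Hence every solution of (\ref{lin}) with finite weighted norm satisfies
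\begin{equation}
 \min_c\|Y(t)-cK'(t)\|_w\le Ce^{-\kappa(t-t_0)}\|Y(t_0)\|_w,\qquad t\ge t_0,
 \label{decay}
\end{equation}
uniformly in $t_0$ and $\theta$.

\section{\label{sec:nonlinear}Nonlinear stability of kinks}

The weighted norm loses sight of disturbances far ahead of the kink. To control them we need a Lyapunov function for the uniform flow $K_+$ with spacing $\Delta_+$. Suppose that this flow is linearly stable. By (\ref{ahead}) we then have $p\le0$, so (\ref{decay}) is available.

Consider a solution $K_++Y$ of (\ref{model}) with small $\|Y\|$. Let $a_n=\zeta_n'$ be the acceleration and $e_n=\zeta_{n+1}-\zeta_n$. Since $A_h>0$, we may use $(\zeta,a)$ as coordinates in place of $Y$. Differentiating (\ref{model}) gives $\tau a_n'=j_n+\rho_n$, where
\[
 j_n=V_s'e_n+\lambda(a_{n+1}-a_n)-a_n,\qquad\rho_n=b_1e_n+b_2(a_{n+1}-a_n)+b_3a_n.
\]
Here $\tau$, $\lambda$, and $V_s'$ are evaluated at $\Delta_+$, and the $b_i$ are smooth functions of $(\zeta_n,e_n,a_n)$ which vanish at the origin. The form
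\[
 W_0=\sum_n\big[\tau(1+\lambda)a_n^2+2\tau V_s'\zeta_na_n+V_s'\zeta_n^2\big]
\]
is positive definite, because $\tau V_s'<\frac12+\lambda$. Squaring and summing the identity $j_n+(1+\lambda)a_n+V_s'\zeta_n=\lambda a_{n+1}+V_s'\zeta_{n+1}$ shows that
\begin{equation}
 {dW_0\over dt}=-\sum_n\big[j_n^2+2\tau(\Omega_c-V_s')a_n^2\big]+2\sum_n\big[(1+\lambda)a_n+V_s'\zeta_n\big]\rho_n.
\end{equation}
The first sum is at least $\kappa{\cal D}$, where ${\cal D}=\|a\|^2+\|e\|^2$. The second is $O(\|Y\|{\cal D})$, apart from $V_s'$ times
\[
 \sum_n\big[B_1(\zeta_n)e_n+B_2(\zeta_n)(a_{n+1}-a_n)+B_3(\zeta_n)a_n\big],\qquad B_i(\zeta)=\zeta\,b_i(\zeta,0,0).
\]
The $B_1$ term differs by $O(\|Y\|{\cal D})$ from the telescoping sum $\sum\int_{\zeta_n}^{\zeta_{n+1}}B_1=0$. The $B_2$ term is $O(\|Y\|{\cal D})$ after summation by parts. The $B_3$ term is a time derivative. Therefore
\[
 W=W_0-2V_s'\sum_n\int_0^{\zeta_n}B_3(\zeta)\,d\zeta
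\]
is equivalent to $\|Y\|^2$, has a gradient of size $O(\|Y\|)$, and obeys $dW/dt\le-\kappa{\cal D}$.

Now let $K+Y$ be a solution near the kink, and write (\ref{model}) as $X'={\cal F}(X)$. Then
\[
 Y'={\cal F}(K+Y)-{\cal F}(K)={\cal F}(K_++Y)+f.
\]
The term $f$ is a mixed second difference of $\cal F$, so
\[
 |f_n|\le C\,(|K_n-K_+|+|K_{n+1}-K_+|)\,(|Y_n|+|Y_{n+1}|).
\]
The kink approaches $K_+$ at a rate in $y$ close to $2$, while $w^{1/2}$ decays at the rate $1+p/2\le1$. Behind the kink $w$ is bounded below. Hence $|K_n-K_+|\le Cw^{1/2}$ and $\|f\|\le C\|Y\|_w$. Regarding $W$ and $\cal D$ as the functions of $Y$ defined above, we have
\begin{equation}
 {dW\over dt}\le-\kappa{\cal D}+C\|Y\|\,\|Y\|_w
 \label{Wdot}
\end{equation}
as long as $\|Y\|$ stays below a small number $\nu_0$.

Let $\nu=\|Y(0)\|+\|Y(0)\|_w$, and choose $t_*$ so that $Ce^{-\kappa t_*}\le\frac14$ in (\ref{decay}). Consider a time interval of length $t_*$ on which $\|Y\|\le\nu_0$, and let $r$ be the weighted norm at its start. The nonlinear terms have weighted norm at most $C\nu_0\|Y\|_w$. By Gronwall's inequality, $\|Y\|_w\le Cr$ on the interval, and $Y$ differs from the solution of (\ref{lin}) by at most $C\nu_0r$. At the end of the interval, therefore,
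\[
 \|Y-cK'\|_w\le(\tfrac14+C\nu_0)\,r\qquad\text{for some}\qquad|c|\le Cr.
\]
We now replace the phase $\theta$ by $\theta+c$. This subtracts $cK'+O(c^2)$ from $Y$, in both norms, and multiplies the weight by $1+O(c)$. For small $\nu_0$ and $r$, the new perturbation has weighted norm at most $r/2$.

Repeating this step, we find that $\|Y\|_w\le C\nu e^{-\kappa t}$, and that the $j$th phase correction is $O(2^{-j}\nu)$, for as long as $\|Y\|\le\nu_0$. But then (\ref{Wdot}) gives
\[
 \|Y(t)\|\le C\Big[\nu+\int_0^t\|Y\|_w\,dt+\sum|c|\Big]\le C\nu.
\]
For small $\nu$ the bound $\nu_0$ is thus never reached. The solution exists for all time, and the phase converges exponentially to a limit $\theta_\infty$. Both estimates persist when $Y$ is measured from the kink with the fixed phase $\theta_\infty$. With that choice, $\cal D$ is Lipschitz in $t$ and, by (\ref{Wdot}), integrable, so it tends to zero. Since $\sup_n\zeta_n^2\le2\|\zeta\|\,\|e\|$, it follows that $\sup_n|Y_n|\to0$.

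Finally, suppose instead that the flow $K_+$ is linearly unstable. Its linearization is then a bounded operator on square-summable sequences with spectrum in the right half plane. An equilibrium of a smooth differential equation in a Banach space with this property is unstable in the sense of Lyapunov \cite{Henry}. So there is a $\nu_1>0$ such that some arbitrarily small perturbations of $K_+$ reach the norm $\nu_1$ in finite time. By continuous dependence, we may take them to involve only finitely many cars initially.

Take one such solution, which reaches $\nu_1$ at time $t_1$, and move it $N$ cars ahead of the kink. It solves the perturbation equation for the kink up to the term $f$, which tends to zero on $[0,t_1]$ as $N\to\infty$. By Gronwall's inequality it differs from the true perturbation by a vanishing amount. No change of phase can absorb the result: bounded changes have a vanishing effect on those distant cars, and large ones move the kink by much more than $\nu_1$. Since $w$ decays ahead of the kink for every $p>-2$, the initial perturbation is small in both norms. This completes the proof of the following.

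\begin{theorem}\label{th:stab}
Consider a kink of Theorem \ref{th:small}, with $\epsilon$, $|\mu|$, and $|\delta|/\epsilon$ sufficiently small.

(a) Suppose $V_s'(\Delta_+)<\Omega_c(\Delta_+)$. If an initial perturbation has sufficiently small $\nu=\|Y\|+\|Y\|_w$, the solution exists for all $t\ge0$. Its deviation $Y$ from a suitable translate of the kink, shifted by $O(\nu)$, satisfies
\[
 \|Y(t)\|\le C\nu,\qquad\|Y(t)\|_w\le C\nu e^{-\kappa t},\qquad\lim_{t\to\infty}\sup_n|Y_n(t)|=0.
\]

(b) Suppose $V_s'(\Delta_+)>\Omega_c(\Delta_+)$. Then there are perturbations of finitely many cars, with arbitrarily small $\nu$, which carry the solution a fixed distance in $\|\cdot\|$ away from all translates of the kink.
\end{theorem}

By (\ref{ahead}), case (a) holds whenever $M\Omega_c'(\Delta_i)>0$ at $\mu=0$, and case (b) whenever $M\Omega_c'(\Delta_i)<0$.

\section{\label{sec:disc}Discussion}

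The results above separate three questions that are usually grouped under the name of kink selection.

The first is whether the full model retains only isolated members of a family of kinks. It never does. By Theorem \ref{th:unique} every kink, whatever its size, lies on a continuous curve $d=d^\pm(T)$. This proves, for the general model and beyond perturbation theory, the interpretation proposed in Ref.~\cite{Kurtze17} for the mKdV regime. In the language of conservation laws, the kinks are undercompressive shocks and the curves are their kinetic relations, like those of the modified Korteweg-de Vries-Burgers equation \cite{JMS}.

The second is whether the two edges of a jam can be matched. This imposes one further equation, $d^+(T)=d^-(T)$. Theorem \ref{th:exist} shows that it has a solution whenever the flow at the inflection point is linearly unstable, however strong the instability.

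The third is which kinks attract nearby solutions, and Theorem \ref{th:stab} answers it near an inflection point. When $\Omega_c'\ne0$, each small kink has linearly stable flow on one side and linearly unstable flow on the other. If the unstable flow is behind the kink, the kink overtakes and absorbs sufficiently localized disturbances, and it is stable. If the unstable flow is ahead, disturbances there grow unchecked. Thus the quadratic term found in Ref.~\cite{Kurtze12} selects the {\it sign\/} of the stable kinks, while leaving their amplitude free.

Stable kinks do not require any linear instability. In the OVM or FVDM with small $\delta<0$, every uniform flow is linearly stable, yet Theorems \ref{th:small} and \ref{th:stab} give stable kinks of both signs. The chord joining their end states crosses the graph of $V_s$ at $\Delta_2$, so these fronts violate Oleinik's entropy condition for the continuum equation $\partial_th=\partial_nV_s(h)$.

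Some questions remain open. We have not shown that the matched pair of Theorem \ref{th:exist} is unique, nor determined the stability of large kinks or of kinks with exactly marginal flow ahead. Theorem \ref{th:stab} is local, and its constants depend on the kink, so it does not describe how a kink first forms from uniform traffic. Finally, an explicit reaction delay would make (\ref{tw}) depend on earlier as well as later values of $s$, and our comparison argument would no longer apply.

\end{document}
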